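\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\va}{\mathbf{a}}

\begin{document}

\mainmatter

\title{Simple Deterministic Algorithms for Weighted Matching and Packing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Zehavi (2013) proved that {\em Weighted $q$-Dimensional $p$-Matching} is solvable in $O^*(2.85043^{(q-1)p})$ deterministic time, using a fast computation of representative sets. We give a short proof of this theorem, with the base $2.829$, whose only tool is the classical construction of universal sets. The algorithm keeps one partial matching in each cell of a three-dimensional array, and inserts a tuple by making one pass along each axis. The same procedure also yields Zehavi's time bounds for unweighted $3$-dimensional matching and for {\em Weighted $q$-Set $p$-Packing}.
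\end{abstract}

\section{Introduction}

This paper concerns the two problems below. We identify a tuple with the set of its elements. A {\em packing} is a family $P\subseteq\cS$ of pairwise disjoint sets, and its weight is $w(P)=\sum_{S\in P}w(S)$.

\smallskip
\noindent\underline{Weighted $q$-Dimensional $p$-Matching ($(q,p)$-WDM)}
\begin{itemize}
\item Input: A set $U$ partitioned into $U_1,\ldots,U_q$, tuples $\cS\subseteq U_1\times\cdots\times U_q$ with real weights $w$, and an integer $p\geq1$.
\item Output: A heaviest packing of exactly $p$ tuples, if there is one.
\end{itemize}

\noindent\underline{Weighted $q$-Set $p$-Packing ($(q,p)$-WSP)}
\begin{itemize}
\item Input: A set $U$, a family $\cS$ of $q$-element subsets of $U$ with real weights $w$, and an integer $p\geq1$.
\item Output: A heaviest packing of exactly $p$ sets, if there is one.
\end{itemize}
The unweighted case of the first problem is called $(q,p)$-DM. Neither $p$ nor $q$ is assumed to be constant, and $O^*$ suppresses polynomial factors. Adding or comparing two weights takes one step. Unused elements can be deleted in linear time, so we assume throughout that every element lies in a member of $\cS$, and that $|U|\geq 2$.

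\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Reference & $(q,p)$-WDM & $(q,p)$-WSP & Method\\ \hline\hline
Chen et al.~\cite{chen} & $4^{(q-1)p+o(qp)}$ & $4^{(q-0.5)p+o(qp)}$ & Divide and conquer\\ \hline
Zehavi~\cite{zehavi} & $2.851^{(q-1)p}$ & $(0.563\cdot2.851^q)^p$ & Representative sets\\ \hline
Via Nederlof~\cite{nederlof} & $2^{(q-1)p+o(qp)}$ & $2^{qp+o(qp)}$ & Dynamic representative sets\\ \hline
{\bf This paper} & $2.829^{(q-1)p}$ & $2.131^{qp}$ & Universal sets\\ \hline
\end{tabular}
\smallskip
\caption{Some deterministic $O^*$ running times for the two problems.}
\label{tab:known}
\end{table}

\myparagraph{Prior Work and Our Contribution}Table~\ref{tab:known} lists the results most relevant here. The main theorem of Zehavi~\cite{zehavi} (see also \cite{gmp,gmpz}) solves $(q,p)$-WDM in deterministic time
\begin{equation}\label{eq:target}
O(2.85043^{(q-1)p}\,|\cS|\,|U|\log^2|U|).
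\end{equation}
Its proof prunes a dynamic program with the representative sets algorithm of Fomin et al.~\cite{flps}. Most of the difficulty lies in that algorithm. It needs separating collections, which are biased versions of universal sets that can quickly list their members containing a given set. The constant in (\ref{eq:target}) comes from maximizing the product of their size and their query time. More elaborate collections give smaller constants \cite{product,shachnai}.

The work closest to ours is that of Nederlof~\cite{nederlof}, who reaches the base $2$ for a large class of problems in which $k$ distinct elements are sought. He uses splitters to hash the universe and cut it into $\sqrt k$ blocks, factors the disjointness matrix of a block over an idempotent semiring by means of universal sets, and works with a Kronecker power of this factorization. To insert an element he inverts one factor. The inversion is lossy, and is controlled by a pair of upper and lower invariants. More recently, Kundu et al.~\cite{kundu} derived $2^{o(p)}$ bounds for fixed $q$ from subexponential algorithms for SAT. Their reduction uses representative sets, and for general weights their algorithms are approximate.

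Our contribution is a simpler proof of (\ref{eq:target}); we do not improve on Nederlof's exponents. We borrow three ideas. Scanning $U_1$ in order, which saves one coordinate, is from \cite{chen,zehavi}. Keeping the heaviest partial solution inside each member of a universal set is from \cite{flps}. Using a product of universal sets and changing one factor at a time is from \cite{nederlof}. Two observations then make the remaining machinery unnecessary.
\begin{enumerate}
\item If a cell of the product holds an actual packing rather than a semiring value, there is nothing to invert. We look at the packing and copy it to nearby cells that contain it.
\item Three blocks suffice, because $2^{3/2}<2.85043$. The coordinates of the input already provide blocks that every solution meets in a known number of elements, so there is no partition to search for.
\end{enumerate}
The resulting proof consists of one short lemma and one induction. It involves no computation of representative sets, no separating collections, no algebra and no numerical optimization. The lemma also gives the other two running time theorems of \cite{zehavi}, on $(3,p)$-DM and $(q,p)$-WSP. The kernels of \cite{zehavi} are a separate result, which we do not treat.

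\myparagraph{Organization}Section~\ref{sec:universal} recalls universal sets. Section~\ref{sec:wdm} proves the main theorem, and Section~\ref{sec:wsp} extends the method to $(q,p)$-WSP. For readers who prefer not to take universal sets on trust, Appendix~\ref{app:universal} constructs ones that suffice for (\ref{eq:target}).

\section{Universal Sets}\label{sec:universal}

\begin{definition}
A set $F$ {\em separates} a pair $(A,B)$ if $A\subseteq F$ and $F\cap B=\emptyset$. A family $\cF\subseteq 2^V$ is {\em $k$-universal over $V$} if every pair $(A,B)$ of disjoint subsets of $V$ with $|A|+|B|\leq k$ is separated by a member of $\cF$.
\end{definition}

\begin{lemma}[Naor, Schulman and Srinivasan~\cite{nss}]\label{lem:nss}
Let $k\geq1$, $n\geq2$ and $|V|\leq n$. A $k$-universal family over $V$ of size $2^{k+o(k)}\log n$ can be constructed in $2^{k+o(k)}n\log n$ deterministic time.
\end{lemma}
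Over $V=\emptyset$ we use the family $\{\emptyset\}$. Members are stored as bit vectors, so a membership test takes constant time.

\section{An Algorithm for $(q,p)$-WDM}\label{sec:wdm}

The idea is easiest to see for $q=3$. Take a matrix whose rows form a $p$-universal family over $U_2$ and whose columns form one over $U_3$. A cell holds a single packing, whose elements in $U_2$ lie in its row and whose elements in $U_3$ lie in its column. To insert a triple, we append it in every cell whose row and column avoid it. The packings now stick out of their cells. So we copy each of them along its column to the rows it fits, and then along these rows to the columns it fits, always keeping the heaviest arrival. There are about $4^p$ cells and about $2^p$ cells in a line, so this costs about $8^p$. For larger $q$ we group the coordinates into three axes.

\myparagraph{Notation}Fix disjoint {\em blocks} $V_1,\ldots,V_b\subseteq U$ with union $V$, and for each $c$ a $k_c$-universal family $\cF_c$ over $V_c$. This section needs only $b=3$, but we allow any constant $b$ for use in Section~\ref{sec:wsp}. Write $\set(S)=S\cap V$ for $S\in\cS$, and $\set(P)=\bigcup_{S\in P}\set(S)$ for $P\subseteq\cS$.

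A {\em mask} is a set $F=F_1\cup\cdots\cup F_b$ with $F_c\in\cF_c$; it is stored as $b$ indices. A {\em table} $T$ has a cell $T[F]$ for each mask $F$. A cell is either blank or holds one packing, called an {\em entry}. The table is {\em valid} if every entry satisfies $\set(T[F])\subseteq F$. To {\em merge} tables is to keep a heaviest of their entries in each cell. For $Y\subseteq V$, let
\[\best(T,Y)=\max\{w(T[F]) : T[F]\mbox{ is not blank and }F\cap Y=\emptyset\},\]
where $\max\emptyset=-\infty$. Notice that the whole mask, and not only the entry, has to avoid $Y$.

\myparagraph{The Algorithm}The procedure \alg{Add} inserts $S$ into a table. The main algorithm, \alg{Match}, is a knapsack-style dynamic program whose states are tables. In it, $U_1=\{u_1,\ldots,u_m\}$, and $\cS_t$ is the set of tuples that contain $u_t$.

\begin{algorithm}[!ht]
\caption{\alg{Add}$(S,T)$}
\begin{algorithmic}[1]
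\STATE\label{step:append} for every mask $F$: $T_0[F]\Leftarrow T[F]\cup\{S\}$ if $T[F]$ is not blank and $F\cap S=\emptyset$; otherwise $T_0[F]$ is blank.
\FOR{$c=1,\ldots,b$}
  \STATE\label{step:move} for every mask $G$: $T_c[G]\Leftarrow$ a heaviest entry $P=T_{c-1}[F]$ such that $F\setminus V_c=G\setminus V_c$ and $\set(P)\cap V_c\subseteq G$ (blank if there is none).
\ENDFOR
\STATE {\bf return} $T_b$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!ht]
\caption{\alg{Match}$(U_1,\ldots,U_q,\cS,w,p)$}
\begin{algorithmic}[1]
\STATE $V_1\Leftarrow U_2\cup U_5\cup\cdots$, \ $V_2\Leftarrow U_3\cup U_6\cup\cdots$, \ $V_3\Leftarrow U_4\cup U_7\cup\cdots$ \ (so $V_3=\emptyset$ if $q=3$).
\STATE for $c=1,2,3$: let $d_c$ be the number of coordinates in $V_c$, put $k_c=pd_c$, and construct $\cF_c$ by Lemma~\ref{lem:nss}.
\STATE let $M_{0,0},\ldots,M_{m,0}$ hold the empty packing in every cell, and let $M_{0,1},\ldots,M_{0,p}$ be blank.
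\FOR{$t=1,\ldots,m$ and $i=1,\ldots,p$}
  \STATE $M_{t,i}\Leftarrow$ the merge of $M_{t-1,i}$ and the tables \alg{Add}$(S,M_{t-1,i-1})$ for $S\in\cS_t$.
\ENDFOR
\STATE {\bf return} a heaviest entry of $M_{m,p}$, or {\bf reject} if it has none.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time}Round $c$ of \alg{Add} examines $|\cF_c|$ cells for each mask. As long as entries have at most $p$ members, a call therefore takes time
\begin{equation}\label{eq:cost}
O\bigl(qp\cdot|\cF_1|\cdots|\cF_b|\cdot\max\nolimits_c|\cF_c|\bigr).
\end{equation}
The next lemma says what the call achieves.

\begin{lemma}\label{lem:add}
Let $S\in\cS$, let $T$ be a valid table none of whose entries covers an element of $S\setminus V$, and let $T'=\alg{Add}(S,T)$.
\begin{enumerate}
\item[(a)] $T'$ is a valid table. Each of its entries is $P\cup\{S\}$ for an entry $P$ of $T$ whose members are disjoint from $S$.
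\item[(b)] Let $Y\subseteq V\setminus S$. Suppose that $|(\set(P)\cup S\cup Y)\cap V_c|\leq k_c$ for every entry $P$ of $T$ and every $c$. Then
\[\best(T',Y)\ \geq\ \best(T,Y\cup\set(S))+w(S).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $F\cap S=\emptyset$, then $T[F]$ avoids $S$: inside $V$ by validity, and outside $V$ by assumption. So the entries of $T_0$ have the stated form, and the rounds only copy entries. Moreover, every entry $P=T_c[F]$ satisfies
\begin{equation}\label{eq:inside}
\set(P)\cap V_j\subseteq F\ \mbox{ for }j\leq c,\qquad \set(P)\cap V_j\subseteq F\cup S\ \mbox{ for }j>c.
\end{equation}
Indeed, this holds for $c=0$, and round $c$ enforces it on $V_c$ without changing the mask on any other block. For $c=b$, (\ref{eq:inside}) says that $T'$ is valid.

(b) By Step~\ref{step:append}, $\best(T_0,Y)=\best(T,Y\cup\set(S))+w(S)$. It remains to show that no round decreases $\best(\cdot,Y)$. Let $P=T_{c-1}[F]$ be an entry with $F\cap Y=\emptyset$. By (\ref{eq:inside}), $\set(P)\subseteq F\cup S$, so $\set(P)$ avoids $Y$. Thus $\set(P)\cap V_c$ and $Y\cap V_c$ are disjoint, and by hypothesis they have at most $k_c$ elements together. Let $H\in\cF_c$ separate this pair. The mask $G=(F\setminus V_c)\cup H$ avoids $Y$, and $P$ is a candidate for $T_c[G]$ in Step~\ref{step:move}. Hence $\best(T_c,Y)\geq w(P)$.\qed
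\end{proof}

\begin{theorem}\label{thm:wdm}
For $q\geq3$, \alg{Match} solves $(q,p)$-WDM in $O(2.829^{(q-1)p}|\cS|\log^4|U|)$ deterministic time.
\end{theorem}

\begin{proof}
Every $S\in\cS_t$ has $S\setminus V=\{u_t\}$, and no tuple of $\cS_1\cup\cdots\cup\cS_{t-1}$ contains $u_t$. So, by induction on $t$, Lemma~\ref{lem:add} applies to every call, $M_{t,i}$ is valid, and its entries are packings of $i$ tuples from $\cS_1\cup\cdots\cup\cS_t$. In particular, any output is a packing of $p$ tuples.

Conversely, let $Q$ be any packing of $p$ tuples. Put $Q_t=Q\cap(\cS_1\cup\cdots\cup\cS_t)$ and $Y_t=\set(Q\setminus Q_t)$. We claim that
\[\best(M_{t,|Q_t|},Y_t)\geq w(Q_t)\qquad\mbox{for }0\leq t\leq m.\]
For $t=0$ we have $|Y_0\cap V_c|=k_c$, so each $\cF_c$ has a member that avoids $Y_0$. The union of these members is a mask avoiding $Y_0$, and its cell holds the empty packing. Now let $t\geq1$ and $i=|Q_t|$. If $Q_t=Q_{t-1}$, the claim carries over, since $M_{t,i}$ is at least as heavy as $M_{t-1,i}$ in every cell. Otherwise $Q_t=Q_{t-1}\cup\{S\}$ with $S\in\cS_t$, and $Y_{t-1}$ is the disjoint union of $Y_t$ and $\set(S)$. An entry of $M_{t-1,i-1}$, the tuple $S$ and the family $Q\setminus Q_t$ comprise at most $(i-1)+1+(p-i)=p$ tuples, so they cover at most $pd_c=k_c$ elements of $V_c$. Lemma~\ref{lem:add}(b) gives
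\[\best(M_{t,i},Y_t)\geq\best(M_{t-1,i-1},Y_{t-1})+w(S)\geq w(Q_t).\]
This proves the claim. For $t=m$, it shows that \alg{Match} returns a packing of weight at least $w(Q)$.

For the running time, let $k=(q-1)p=k_1+k_2+k_3$. Since $q\geq3$, we have $d_c\leq\lceil(q-1)/3\rceil\leq(q-1)/2$, that is, $k_c\leq k/2$. By Lemma~\ref{lem:nss} and (\ref{eq:cost}), each of the $p|\cS|$ calls to \alg{Add} takes time $2^{k+k/2+o(k)}\log^4|U|$. As $m\leq|\cS|$ and $|U|\leq q|\cS|$, the resulting bound $2^{3k/2+o(k)}|\cS|\log^4|U|$ also covers constructing the families and initializing and merging the tables. Finally, $2^{3/2}<2.829$.\qed
\end{proof}

\begin{corollary}[Theorems 1 and 2 of \cite{zehavi}]\label{cor:wdm}
For all $q$ and $p$, $(q,p)$-WDM is solvable in deterministic time (\ref{eq:target}). Both $(3,p)$-WDM and $(3,p)$-DM are solvable in $O(8.04143^p|\cS||U|\log^2|U|)$ deterministic time.
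\end{corollary}

\begin{proof}
For $q\geq3$, apply Theorem~\ref{thm:wdm}, noting that $\log^2|U|=O(|U|)$ and $2.829^2<8.004$. The other cases are classical. For $q=1$, select the $p$ heaviest tuples. For $q=2$, the task is to find a heaviest bipartite matching of size $p$, and $p$ shortest augmenting paths, found by the Bellman--Ford algorithm, do so in time $O(p|\cS||U|)$ \cite{amo}.\qed
\end{proof}

\section{An Algorithm for $(q,p)$-WSP}\label{sec:wsp}

In set packing the input does not come with blocks. We therefore try a short list of partitions of $U$, one of which splits an optimal packing evenly. The list is a standard one \cite{fks,nss}, and partitions play the same role in \cite{nederlof}. Since different sets may meet the blocks differently, a table now records how many elements of each block are in use.

\myparagraph{Notation}Let $U=\{1,\ldots,n\}$. Given $k\geq1$, let $\ell=\lceil k^2\log_2n\rceil$ and let $R=O(\ell^2)$ be the $\ell$-th prime. A {\em $b$-split} consists of a modulus $r\leq R$ and a partition of $\{0,\ldots,r-1\}$ into $b$ consecutive, possibly empty, intervals $I_1,\ldots,I_b$. Its blocks are $V_c=\{x\in U: x\bmod r\in I_c\}$, so that $V=U$. There are at most $(R+1)^b$ such splits. The {\em profile} of $X\subseteq U$ is $\pi(X)=(|X\cap V_1|,\ldots,|X\cap V_b|)$. Vectors are compared coordinatewise, and $|\va|$ is the sum of the coordinates of $\va$.

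\myparagraph{The Algorithm}Fix a constant $b$, and put $k=qp$ and $s=\lceil k/b\rceil$. The merge of no tables is the blank table.

\begin{algorithm}[!ht]
\caption{\alg{Pack}$(U,\cS,w,p)$}
\begin{algorithmic}[1]
\FORALL{$b$-splits}
  \STATE for $c=1,\ldots,b$: put $k_c=s$ and construct $\cF_c$ by Lemma~\ref{lem:nss}.
  \STATE let $M_{\mathbf{0}}$ hold the empty packing in every cell.
  \FORALL{$\va\in\{0,\ldots,s\}^b$ with $1\leq|\va|\leq k$, by increasing $|\va|$}
    \STATE $M_{\va}\Leftarrow$ the merge of the tables \alg{Add}$(S,M_{\va-\pi(S)})$ for $S\in\cS$ with $\pi(S)\leq\va$.
  \ENDFOR
\ENDFOR
\STATE {\bf return} a heaviest entry seen in a table $M_{\va}$ with $|\va|=k$, or {\bf reject} if there was none.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time}We first check that a suitable split exists.

\begin{lemma}\label{lem:split}
Let $k,b\geq1$ and let $Z\subseteq U$ have at most $k$ elements. For some $b$-split, the elements of $Z$ are distinct modulo $r$, and every block contains at most $\lceil k/b\rceil$ of them.
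\end{lemma}

\begin{proof}
The product of the positive differences between elements of $Z$ is less than $n^{k^2}\leq2^\ell$, so it has fewer than $\ell$ prime divisors. Choose a prime $r\leq R$ that does not divide it. The residues of $Z$ modulo $r$ are distinct, and we cut $\{0,\ldots,r-1\}$ into $b$ intervals containing at most $\lceil k/b\rceil$ of them each.\qed
\end{proof}

\begin{theorem}\label{thm:wsp}
For every fixed $b$, \alg{Pack} solves $(q,p)$-WSP in $2^{(1+1/b)qp+o(qp)}|\cS|\log^{O(1)}|U|$ deterministic time.
\end{theorem}

\begin{proof}
Here $S\setminus V=\emptyset$. By Lemma~\ref{lem:add}(a) and induction on $|\va|$, the table $M_{\va}$ is valid and its entries $P$ satisfy $\pi(\set(P))=\va$. So any output is a packing that covers $qp$ elements, and hence has $p$ members.

Conversely, let $Q=\{S_1,\ldots,S_p\}$ be a packing, and consider the split that Lemma~\ref{lem:split} gives for $Z=S_1\cup\cdots\cup S_p$. Put $\va_i=\pi(S_1\cup\cdots\cup S_i)$ and $Y_i=S_{i+1}\cup\cdots\cup S_p$. Every block contains at most $s$ elements of $Y_0=Z$, so some mask avoids $Y_0$, and $\best(M_{\va_0},Y_0)=0$. For $1\leq i\leq p$, every entry $P$ of $M_{\va_{i-1}}$ has
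\[\pi(\set(P))+\pi(S_i)+\pi(Y_i)=\pi(Z)\leq(s,\ldots,s).\]
Lemma~\ref{lem:add}(b) therefore gives $\best(M_{\va_i},Y_i)\geq\best(M_{\va_{i-1}},Y_{i-1})+w(S_i)$. It follows that $M_{\va_p}$ has an entry of weight at least $w(Q)$.

There are at most $(R+1)^b(s+1)^b|\cS|$ calls to \alg{Add}, which is $|\cS|$ times a polynomial in $k$ and $\log n$. By Lemma~\ref{lem:nss} and (\ref{eq:cost}), each takes time $2^{(b+1)s+o(k)}\log^{b+1}n$. Since $n\leq q|\cS|$, all other work also fits in the stated bound.\qed
\end{proof}

\begin{corollary}[Theorem 3 of \cite{zehavi}]\label{cor:wsp}
$(q,p)$-WSP is solvable in $O((0.56201\cdot2.85043^q)^p|\cS||U|\log^2|U|)$ deterministic time, and $(3,p)$-WSP in $O^*(12.15493^p)$ deterministic time.
\end{corollary}

\begin{proof}
For $q=1$, select the $p$ heaviest sets. For $q\geq2$, take $b=11$. Since $2^{12/11}<2.131$, the time is $O(2.131^{qp}|\cS||U|)$. The inequality $2.131^q<0.56201\cdot2.85043^q$ holds for $q=2$, where $4.55$ lies between its two sides, and thus for all $q\geq2$. Also, $2.131^3<9.68$.\qed
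\end{proof}

\appendix

\section{A Construction of Universal Sets}\label{app:universal}

Following the method of \cite{nss}, we prove Lemma~\ref{lem:nss} with $n^{o(1)}$ in place of $\log n$. Our running times multiply only a constant number of these factors. With this version, the powers of $\log|U|$ in Theorems~\ref{thm:wdm} and~\ref{thm:wsp} become $|U|^{o(1)}=O(|U|)$, and both corollaries hold as stated.

We may assume that the ground set is $\{1,\ldots,n\}$. Put $s=\lceil\sqrt k\,\rceil$, and define $R$ from $k$ and $n$ as in Section~\ref{sec:wsp}.

First we build an $s$-universal family $\cG$ over $\{0,\ldots,R-1\}$ greedily. List the at most $(2R+1)^s$ pairs that must be separated. A uniformly random subset separates each of them with probability at least $2^{-s}$. Deciding the elements one at a time by conditional expectations, we find in time $R^{O(s)}$ a set that separates at least a $2^{-s}$ fraction of the listed pairs. We add it to $\cG$, delete these pairs, and repeat. The list is empty after at most $2^ss\ln(2R+1)+1$ steps, so $|\cG|\leq 2^sR^{O(1)}$.

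Next, for every $s$-split and all $G_1,\ldots,G_s\in\cG$, we output the set
\[\bigcup_{c=1}^s\{x\in V_c: x\bmod r\in G_c\}.\]
Let $A$ and $B$ be disjoint with $|A|+|B|\leq k$, and take the split that Lemma~\ref{lem:split} gives for $A\cup B$. For each $c$, the residues of $A\cap V_c$ and those of $B\cap V_c$ form disjoint sets of total size at most $\lceil k/s\rceil\leq s$, so some $G_c\in\cG$ separates them. The corresponding output separates $(A,B)$.

The number of outputs is at most $(R+1)^s|\cG|^s\leq2^{s^2}R^{O(s)}$, and the time is $2^{s^2}R^{O(s)}n$. Here $s^2=k+O(\sqrt k)$ and $s\log R=O(\sqrt k\log(2k)+\sqrt k\,L)$, where $L=\log_2\log_2n$. By considering the cases $L\leq k^{1/4}$ and $L>k^{1/4}$, we get $\sqrt k\,L\leq k^{3/4}+L^3$. Hence $2^{s^2}R^{O(s)}\leq2^{k+O(k^{3/4})}2^{O(L^3)}=2^{k+o(k)}n^{o(1)}$.\qed

\end{document}
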